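\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathsf P}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
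\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sm}{\smallsetminus}

\title[$L$-classes of symmetric products]{$L$-classes of symmetric products:\\ self-dual complexes and odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semikina and Zagier expressed the homological $L$-classes of the symmetric products of a smooth even-dimensional manifold by an exponential generating series, and Aligholi treated smoothly stratified Witt spaces of even dimension. We prove the formula for the symmetric powers of any even-dimensional self-dual complex of sheaves on a compact Euclidean neighbourhood retract, under a finiteness condition which holds for all constructible complexes and all local systems. This covers singular spaces with twisted coefficients, non-triangulable manifolds and homology manifolds. We also compute the equivariant classes of Cartesian powers in every dimension. In odd dimension the exponential is replaced by a product over the diagonal hooks of a self-conjugate partition. The proofs use no index theory.
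\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By Thom's reading of the signature theorem, the homological class $l(M)=L(M)\cap[M]$ of a closed oriented smooth manifold is governed by the formula
\begin{equation}\label{Thom}
\langle f^*u,\,l(M)\rangle=\Sign\bigl(f^{-1}(p)\bigr),
\end{equation}
where $p$ is a regular value of a map $f\colon M\to S^k$ and $u$ is the orientation class of $S^k$. The same formula defines $l$-classes for triangulated rational homology manifolds, for Witt spaces \cite{GM,Siegel} and for self-dual constructible complexes \cite{CS}. Building on \cite{Zagier}, Semikina and Zagier \cite[Theorem~A]{SZ} found the generating series of these classes for the symmetric products $M(n)=M^n/S_n$ of a smooth manifold of even dimension. Aligholi \cite{Al} then extended the underlying computation to smoothly stratified Witt spaces of even dimension. Both proofs rest on the signature operator. In this paper we show that the formula is a consequence of self-duality alone, and we find its counterpart in odd dimension.

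Let $X$ be a connected compact Euclidean neighbourhood retract (ENR). A \emph{self-dual complex of dimension $d$} on $X$ is a complex of sheaves $F$ with a nondegenerate hermitian pairing $F\otimes\overline F\to\omega_X[-d]$, subject to the finiteness condition of Definition~\ref{adm}. That condition holds for every local system of finite rank on $X$, and for every complex which is constructible with respect to a triangulation or a topological stratification. Such an $F$ has an Euler characteristic $e(F)=\sum(-1)^j\dim H^j(X;F)$ and a class $l(F)\in H_*(X;\Q)$, which agrees with the classes above where they are defined.

If $d$ is even and $q_n\colon X^n\to X(n)$ is the projection, the symmetric power
\[
F(n)=\bigl(q_{n*}F^{\boxtimes n}\bigr)^{S_n}
\]
is a self-dual complex on $X(n)$. Choose a base point, let $j_n\colon X(n)\to X(\infty)$ be the inclusion, and give $H_*(X(\infty))$ the Pontryagin product. Write $\delta_r\colon X\to X^r$ for the diagonal and put $\Delta_r=j_rq_r\delta_r$. For odd $r$ we define the homological Adams operation on $x\in H_k(X;\C)$ by
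\begin{equation}\label{psi}
\psi_r(x)=\begin{cases} r^{-k/2}\,x&\text{if $k$ is even,}\\ (-i)^{(r-1)/2}\,r^{-k/2}\,x&\text{if $k$ is odd.}\end{cases}
\end{equation}

\begin{introthm}\label{A}
Let $F$ be a self-dual complex of even dimension on a connected compact ENR $X$. Then, in $H_*(X(\infty);\Q)[[t]]$,
\[
\sum_{n\ge0}j_{n*}\,l(F(n))\,t^n=(1-t^2)^{-e(F)/2}\,\exp\Bigl(\sum_{r\ \mathrm{odd}}\Delta_{r*}\psi_r\bigl(l(F)\bigr)\,\frac{t^r}{r}\Bigr).
\]
\end{introthm}

The symmetric power of the constant sheaf $\C_X$ is $\C_{X(n)}$. So the main theorem of \cite{SZ} holds unchanged for closed oriented topological manifolds of even dimension, triangulable or not, and more generally for ENR rational homology manifolds. Other choices of $F$ give it for intersection homology with twisted coefficients and for the Cappell--Shaneson classes of arbitrary even-dimensional self-dual constructible complexes.

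We deduce Theorem~\ref{A} from a statement about $X^n$ in which $d$ is arbitrary. A permutation $\sigma$ multiplies the form on $F^{\boxtimes n}$ by $\sgn(\sigma)^d$. When this sign is $+1$ there is an equivariant class $l(\sigma,F^{\boxtimes n})\in H_*(X^n;\C)$. Let $\sigma_r$ denote the cycle $(x_1,\dots,x_r)\mapsto(x_r,x_1,\dots,x_{r-1})$.

\begin{introthm}\label{B}
Let $F$ be a self-dual complex of any dimension $d$ on a connected compact ENR $X$, and let $\sigma=\sigma_{r_1}\times\dots\times\sigma_{r_k}\in S_n$ satisfy $\sgn(\sigma)^d=1$. Then
\[
l(\sigma,F^{\boxtimes n})=\lambda_{r_1}\times\dots\times\lambda_{r_k},\qquad
\lambda_r=\begin{cases}\delta_{r*}\psi_r\bigl(l(F)\bigr)&\text{if $r$ is odd,}\\ e(F)\,[\pt]&\text{if $r$ is even.}\end{cases}
\]
\end{introthm}

By averaging, this gives the $l$-class of $M^n/G$ for every closed oriented topological manifold $M$ and every orientation-preserving group $G\subset S_n$.

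When $d$ is odd, $F(n)$ does not inherit a self-duality: already $M(n)$ is not orientable. The remedy is to twist by a representation carrying a form which $S_n$ multiplies by the sign character. The irreducible representations with such a form are the $V_\nu$ with $\nu$ a self-conjugate partition of $n$. For these,
\[
F(\nu)=\bigl(q_{n*}F^{\boxtimes n}\otimes V_\nu\bigr)^{S_n}
\]
is self-dual on $X(n)$. The sign of the form on $V_\nu$ is fixed in Section~\ref{S6}, independently of $X$ and $F$.

\begin{introthm}\label{C}
Let $F$ be a self-dual complex of odd dimension on a connected compact ENR $X$, and let $l_{2a-1}(F)$ be the component of $l(F)$ of degree $2a-1$. If $\nu$ is a self-conjugate partition of $n$ with diagonal hook lengths $h_1>\dots>h_k$, then
\[
j_{n*}\,l(F(\nu))=\xi_{h_1}\cdots\xi_{h_k},\qquad\text{where}\quad \xi_h=\sum_{a\ge1}h^{-a}\,\Delta_{h*}\,l_{2a-1}(F).
\]
Consequently, summing over all self-conjugate partitions,
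\[
\sum_\nu j_{|\nu|*}\,l(F(\nu))\,t^{|\nu|}=\cdots(1+\xi_5t^5)(1+\xi_3t^3)(1+\xi_1t).
\]
\end{introthm}

\subsection*{Earlier results.}
For the constant sheaf on a smooth even-dimensional manifold, Theorem~\ref{B} is due to Zagier \cite{Zagier} and Theorem~\ref{A} to Semikina and Zagier \cite{SZ}. The closest result to ours is that of Aligholi \cite{Al}. Using power operations in analytic $K$-homology and the equivariant classes of Banagl \cite{Banagl}, he proves Theorem~\ref{B}, and the resulting formula for $l(X(n))$, for the untwisted intersection complex of an even-dimensional smoothly stratified Witt space. Cappell, Maxim, Sch\"urmann, Shaneson and Yokura \cite[\S1.3]{CMSSY}, extending work of Moonen, obtained Theorem~\ref{A} for polarizable variations of Hodge structure of even weight on smooth projective varieties of even complex dimension. For twisted intersection complexes on singular varieties their argument depends on a conjectural comparison of $L$-classes with Hodge-theoretic classes. Theorem~\ref{A} gives that formula unconditionally. We know of no earlier version of these theorems for general self-dual complexes or for non-triangulable spaces, nor of Theorem~\ref{C} even for smooth manifolds.

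Several ingredients are borrowed. Sections~\ref{S1} and~\ref{S2} adapt the construction of Pontryagin classes by Ranicki and Weiss \cite{RW} to Woolf's setting of Witt groups of sheaves \cite{Woolf}. Equivariant characteristic classes for topological actions were announced in \cite{CSW}. The additivity of a cyclic power modulo induced terms goes back to Atiyah \cite{Atiyah}, and reductions to manifolds by additivity occur, for other theories, in \cite[\S2]{CMSSY} and \cite{Al}.

\subsection*{Overview.}
Section~\ref{S1} introduces self-dual complexes and their Witt groups. Section~\ref{S2} computes the Witt and Grothendieck groups and defines $l(F)$. Section~\ref{S3} sets up the equivariant classes. In Section~\ref{S4} we prove Theorem~\ref{B}: a cycle of even length sees only the Grothendieck class of $F$, while a cycle of odd length sees only its Witt class, and this reduces the computation to a point and a circle. Theorems~\ref{A} and~\ref{C} are derived in Sections~\ref{S5} and~\ref{S6}.

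\begin{conv}
Sheaves are sheaves of complex vector spaces on ENRs, and $f_*$ denotes the derived direct image. For $Z\subset X$ locally closed, $F_Z$ is the restriction of $F$ to $Z$, extended by zero. Homology has complex coefficients unless stated otherwise. All permutations of graded factors carry the Koszul sign.
\end{conv}

\section{Preliminaries}\label{S1}

\subsection*{Admissible complexes}
The following is the sheaf version of a category introduced in \cite[\S4]{RW}.

\begin{definition}\label{adm}
Let $\T(X)$ be the smallest thick subcategory of the bounded derived category $D^b(X)$ which contains $f_*\C_P$ for every continuous map $f\colon P\to X$ from a compact polyhedron. We call its objects \emph{admissible}, and the $f_*\C_P$ its \emph{generators}.
\end{definition}

A complex on a compact polyhedron which is constructible for some triangulation is admissible, since it is built by shifts and cones from the constant sheaves on closed simplices.

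Let $\omega_X$ be the dualizing complex and put $DF=R\mathcal Hom(\overline F,\omega_X)$. Admissible complexes have compact support and are preserved by $f_*$, $\boxtimes$ and $D$. For them the canonical maps give isomorphisms
\[
F\cong DDF,\qquad f_*DF\cong Df_*F,\qquad DF\boxtimes DF'\cong D(F\boxtimes F').
\]
It suffices to check these statements on generators, where they follow from Verdier duality and the K\"unneth formula on polyhedra. If $U\subset X$ is open, extension by zero makes $\T(U)$ a thick subcategory of $\T(X)$.

\begin{lemma}\label{examples}
Let $X$ be a compact ENR.
\begin{enumerate}
\item[(a)] Every local system of finite rank on $X$ is admissible.
\item[(b)] If $X$ is topologically stratified in the sense of \cite{GM}, then every bounded complex whose cohomology sheaves are locally constant of finite rank on the strata is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
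(a) Let $\rho\colon P\to X$ be a retraction from a compact polyhedron. A local system $E$ is a direct summand of $\rho_*\rho^*E$.

(b) We first show that a complex which is locally isomorphic to admissible complexes is admissible. Write $V\Subset V'$ for open sets with $\overline V\subset V'$. Call $F$ \emph{null over} an open set $U$ if $F_V\to F_{V'}$ vanishes in $D^b(X)/\T(X)$ whenever $V\Subset V'\subset U$. This depends only on $F|_U$. We use the following elementary fact. Given two composable morphisms of triangles, if the first is zero on the third terms and the second is zero on the first terms, then their composite is zero on the middle terms.

A generator $f_*\C_P$ is null over $X$, because between $f^{-1}V$ and $f^{-1}V'$ there is an open set with polyhedral complement. By the fact above, the complexes null over $X$ form a thick subcategory, so they include all admissible ones.

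Suppose $F$ is null over $U_1$ and $U_2$, and let $V\Subset V'\subset U_1\cup U_2$. Choose $V_a^1\Subset V_a^2\Subset V_a^3\subset V'\cap U_a$ for $a=1,2$, with $V\subset V_1^1\cup V_2^1$. The same fact, applied to the triangles
\[
F_{V_1^j}\oplus F_{V_2^j}\longrightarrow F_{V_1^j\cup V_2^j}\longrightarrow F_{V_1^j\cap V_2^j}[1]\qquad(j=1,2,3),
\]
shows that $F$ is null over $U_1\cup U_2$. Hence a locally admissible complex is null over $X$. Taking $V=V'=X$ shows that it is admissible.

Now argue by induction on $\dim X$. We may assume that $F$ is a local system on one stratum, extended by zero. Consider a chart $\R^k\times\operatorname{cone}(Y)$, where the link $Y$ is a compact stratified ENR of smaller dimension. Near its centre, $F$ agrees either with the direct image of a constant sheaf on the disc $D^k$, or with the direct image of $\C_{D^k\times(0,1]}\boxtimes F'$ under $D^k\times[0,1]\times Y\to X$, where $F'$ is a constructible sheaf on $Y$. Both are admissible.
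\end{proof}

\subsection*{Self-dual complexes}
A \emph{form of dimension $d\in\Z$} on an admissible complex $F$ is a hermitian morphism $F\otimes\overline F\to\omega_X[-d]$. By Verdier duality this is the same as a hermitian linear functional on $H^d(X;F\otimes\overline F)$. We call $F$ \emph{self-dual} if it is equipped with a form whose adjoint $F\to DF[-d]$ is an isomorphism. We write $-F$ for $F$ with the opposite form.

Examples are $\C_X$ on a compact oriented ENR rational homology manifold of dimension $d$, and the intersection complex of a compact oriented Witt space, placed in degree $0$ on the regular part. Real or rational self-dual complexes are included by complexification.

Direct images and external products of self-dual complexes are self-dual, and the functional of a product is the tensor product of the functionals. In particular $\sigma\in S_n$ multiplies the form on $F^{\boxtimes n}$ by $\sgn(\sigma)^d$.

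On a point, a self-dual complex of dimension $2s$ has a $(-1)^s$-hermitian form $\phi$ on $H^s$. Its \emph{signature} is that of $\phi$ if $s$ is even and that of $i\phi$ if $s$ is odd. In odd dimension it is zero. With this convention the signature is multiplicative. We write $\PP_s$ for $\C[-s]$ with a form of dimension $2s$ and signature $1$.

\subsection*{Witt groups}
We use Balmer's Witt groups of triangulated categories with duality in which $2$ is invertible \cite{Balmer}, \emph{always tensored with $\Q$}. We apply them to $\T(X)$ and to its subcategories and Verdier quotients, and we index them by the dimension of the forms. Multiplication by $i$ exchanges hermitian and skew-hermitian forms, so the signs attached to shifted dualities play no role. We need three facts.
\begin{enumerate}
\item[(W1)] The cone of the adjoint of a possibly degenerate form of dimension $d+1$ carries a nondegenerate form of dimension $d$, well defined up to isometry and called its \emph{boundary}. The group $W_d$ is generated by the self-dual objects of dimension $d$, under orthogonal sum, modulo boundaries \cite{Balmer}.
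\item[(W2)] A thick subcategory $\mathcal A\subset\mathcal B$ stable under the duality gives an exact sequence
\[
\cdots\to W_d(\mathcal A)\to W_d(\mathcal B)\to W_d(\mathcal B/\mathcal A)\to W_{d-1}(\mathcal A)\to\cdots.
\]
The connecting map lifts a form to $\mathcal B$ and takes its boundary \cite{Balmer}.
\item[(W3)] If $\mathcal A\subset\mathcal B$ is a full triangulated subcategory which is stable under the duality and \emph{dense} (every object of $\mathcal B$ is a summand of one of $\mathcal A$), then $W_d(\mathcal A)\cong W_d(\mathcal B)$ \cite[Appendix]{HS}.
\end{enumerate}
Put $W_d(X)=W_d(\T(X))$. The signature identifies $W_d(\pt)$ with $\Q$ for even $d$, and $W_d(\pt)=0$ for odd $d$.

If $N$ is a compact oriented topological manifold, the orientation form on $\C_{N\sm\partial N}$ has as its adjoint the inclusion into $\C_N$. Therefore
\begin{equation}\label{bdry}
\text{the boundary of }\ \C_{N\sm\partial N}\otimes\PP_s\ \text{ is }\ \pm\,\C_{\partial N}\otimes\PP_s .
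\end{equation}
The sign can be computed on a half-space, so it depends only on $\dim N$ and $s$.

To take powers we need chain-level models. Represent $\omega_X$ by the complexification of a bounded complex of injective real sheaves, so that $D$ is an exact functor on complexes. Every form is then represented by a chain map, which we make hermitian by averaging. We call this a \emph{strict model}. A \emph{Lagrangian} in a strict model $F$ is an admissible subcomplex $L$ on which the form vanishes and for which $F/L\to DL[-d]$ is a quasi-isomorphism. For example, $L$ is a Lagrangian in $\Hyp(L)=L\oplus DL[-d]$ with the evaluation form.

\begin{lemma}\label{reduction}
\textup{(a)} A self-dual complex is a boundary if and only if it has a strict model with a Lagrangian.

\textup{(b)} Let $A\subset B$ be admissible subcomplexes of a strict model $F$, orthogonal to each other, such that $F/B\to DA[-d]$ is a quasi-isomorphism and $B/A$ is self-dual. Then $[F]=[B/A]$ in $W_d(X)$.
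\end{lemma}

\begin{proof}
(a) Represent a form of dimension $d+1$ on $K$ by a hermitian chain map. Its boundary is the mapping cone of $K\to DK[-d-1]$ with the evaluation pairing, and the subcomplex $DK[-d-1]$ is a Lagrangian.

Conversely, let $L\subset F$ be a Lagrangian. The adjoint of the form maps $0\to L\to F\to F/L\to0$ to the dual exact sequence by three quasi-isomorphisms, of which the outer two are transposes of each other. By naturality of connecting morphisms, $(F/L)[-1]\to L\cong D(F/L)[-d]$ is then the adjoint of a form of dimension $d+1$ with boundary $F$.

(b) The diagonal copy of $B$ in $F\oplus-(B/A)$ is isotropic, with quotient $F/A$. The map $F/A\to DB[-d]$ is a quasi-isomorphism by the five lemma, so (a) applies.
\end{proof}

If $L\subset F$ is a Lagrangian, so is $L\boxtimes F'\subset F\boxtimes F'$. Thus external products, like direct images, pass to Witt groups.

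\section{Witt groups and homology}\label{S2}

\subsection*{Excision}

\begin{lemma}\label{excision}
Let $U,V\subset X$ be open. An admissible complex on $X$ with support in $V$ lies in $\T(V)$. If $X=U\cup V$, the functor
\[
\T(U)/\T(U\cap V)\longrightarrow\T(X)/\T(V)
\]
is fully faithful with dense image.
\end{lemma}

\begin{proof}
Put $\mathcal Q=\T(X)/\T(U\cap V)$. We claim that $\Hom_{\mathcal Q}(A,B)=0$ if $A\in\T(U)$ and $\supp B\subset V$. It suffices to treat a generator $A=f_*\C_P$ with $f\colon P\to U$. A morphism in $\mathcal Q$ is a diagram $A\to B'\leftarrow B$ in which the second arrow has its cone in $\T(U\cap V)$, so $\supp B'\subset V$. Choose a closed polyhedral neighbourhood $P'$ of $f^{-1}(\supp B')$ inside $f^{-1}V$. The supports of $f_*\C_{P\sm P'}$ and $B'$ are disjoint. Hence $A\to B'$ factors through $f_*\C_{P'}\in\T(U\cap V)$, which proves the claim.

Taking $U=X$ and $A=B$ gives the first assertion. In general, the claim says that the full subcategory $\T(U)/\T(U\cap V)$ of $\mathcal Q$ is left orthogonal to $\T(V)/\T(U\cap V)$. It therefore embeds fully faithfully in the quotient of $\mathcal Q$ by the latter, which is $\T(X)/\T(V)$.

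Finally, let $X=U\cup V$. Given $f\colon P\to X$, write $P$ as a union of subpolyhedra $P_1\subset f^{-1}U$ and $P_2\subset f^{-1}V$. Modulo $\T(V)$, the generator $f_*\C_P$ is isomorphic to $f_*\C_{P_1\sm P_2}\in\T(U)$. This gives density.
\end{proof}

\subsection*{The Witt group}
Recall that the fundamental class identifies rational framed bordism $\Omega^{\rm fr}_*(X)\otimes\Q$ with $H_*(X;\Q)$, by Serre's finiteness theorem.

\begin{theorem}\label{witt}
For a compact ENR $X$, the map
\[
\Theta\colon\bigoplus_{s\in\Z}\Omega^{\rm fr}_{d-2s}(X)\otimes\Q\longrightarrow W_d(X),\qquad [M,f]\longmapsto[f_*\C_M\otimes\PP_s],
\]
is an isomorphism.
\end{theorem}

\begin{proof}
By \eqref{bdry}, $\Theta$ is well defined for all ENRs, and it is natural. The case $N=[0,1]$ of \eqref{bdry}, multiplied by an arbitrary self-dual complex, shows that $W_d$ is homotopy invariant. Hence $\Theta$ is an isomorphism for convex open subsets of Euclidean space.

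For an open cover $X=U\cup V$, Lemma~\ref{excision}, (W2) and (W3) give a Mayer--Vietoris sequence for $W_*$. Given $f\colon M\to X$, cut $M$ along a hypersurface into $M_1\subset f^{-1}U$ and $M_2\subset f^{-1}V$. Modulo $\T(V)$, the complex $f_*\C_M$ is isometric to $f_*\C_{M_1\sm\partial M_1}$. So by (W2) and \eqref{bdry}, $\Theta$ commutes with the connecting maps up to a sign on each summand of its source. These signs can be absorbed into the bordism sequence without affecting its exactness.

By the five lemma and induction on the number of sets, $\Theta$ is an isomorphism for finite unions of convex open sets. A compact ENR is a retract of such a union.
\end{proof}

\subsection*{The Grothendieck group}
For compact $X$ and $F\in\T(X)$, let $\mathbf e(F)\in H_0(X;\Z)$ record the Euler characteristics of $F$ on the components of $X$.

\begin{proposition}\label{K0}
For a compact ENR $X$, the map $\mathbf e\colon K_0(\T(X))\to H_0(X;\Z)$ is an isomorphism.
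\end{proposition}

\begin{proof}
Give $\T(X)$ the enhancement it inherits from the derived category, and let $K_n(X)$ be its nonconnective $K$-groups. Nonconnective $K$-theory satisfies additivity, is unchanged by dense inclusions, and takes Verdier quotients to long exact sequences \cite{Schlichting,BGT}. Since $\T(X)$ is idempotent complete, $K_0(X)$ is its Grothendieck group. Also $K_0(\pt)=\Z$, and $K_n(\pt)=0$ for $n<0$. Lemma~\ref{excision} gives Mayer--Vietoris sequences.

We prove homotopy invariance by an Eilenberg swindle. Put $I=[0,1]$ and $S=\bigoplus_J\C_J$, where $J$ runs over all dyadic intervals $(k2^{-m},(k+1)2^{-m}]\subset I$. To see that $S$ is admissible, choose distinct complex numbers $w_J$ of modulus $1$. Let $\Gamma\subset\R\times\C$ be the union of $I$ and the segments $\{(x,(x-a)w_J):x\in J\}$, one for each $J=(a,b]$. Their lengths tend to zero, so $\Gamma$ is compact and locally contractible, hence an ENR. The sheaf $\C_{\Gamma\sm I}$ is admissible by Lemma~\ref{examples}(a), and $S$ is its direct image under the projection $\Gamma\to I$.

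If $J'$ and $J''$ are the left and right halves of $J$, there is an exact sequence $0\to\C_{J''}\to\C_J\to\C_{J'}\to0$. Summing over $J$ gives an exact sequence $0\to S''\to S\to S'\to0$. On the other hand $S=\C_{(0,1]}\oplus S'\oplus S''$. Thus $S'$ and $S''$ are admissible and $[\C_{(0,1]}]=0$ in $K_0(I)$. It follows that $[\C_{\{0\}}]=[\C_I]$, and by symmetry $[\C_{\{1\}}]=[\C_I]$. By additivity, the map $K_n(X)\to K_n(X\times I)$ induced by $-\boxtimes A$ depends only on $[A]\in K_0(I)$. So $K_n$ is homotopy invariant.

Now use the exact sequences
\[
K_n(U)\oplus K_n(V)\to K_n(U\cup V)\to K_{n-1}(U\cap V)\qquad(n\le0).
\]
By induction, a finite union of convex open sets has vanishing negative $K$-groups, and its $K_0$ is generated by the skyscraper sheaves $\C_{\{x\}}$. The latter property passes to retracts. The class of $\C_{\{x\}}$ depends only on the component of $x$, and the proposition follows.
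\end{proof}

\subsection*{The homological $l$-class}
From now on, spaces carrying self-dual complexes are compact.

\begin{definition}
For $F$ self-dual of dimension $d$ on $X$, put
\[
l(F)=\Theta^{-1}[F]\ \in\ \bigoplus_s H_{d-2s}(X;\Q).
\]
For an oriented rational homology manifold put $l(X)=l(\C_X)$.
\end{definition}

By construction $l$ is additive, commutes with direct images, and is the signature on a point. For a framed manifold $l(M)=[M]$. Checking on framed manifolds gives $l(F\boxtimes F')=l(F)\times l(F')$.

\begin{lemma}\label{fibre}
Let $E$ be self-dual on $S^k$, $k\ge1$. Suppose that near some point $p$ it is isometric to $E_0\otimes\C_{S^k}$, where $E_0$ is self-dual on a point. Then the component of $l(E)$ of degree $k$ is $\Sign(E_0)\,[S^k]$.
\end{lemma}

\begin{proof}
Let $B$ be a small open ball about $p$. By Lemma~\ref{excision}, both $E$ and $E_0\otimes\C_{S^k}$ are isometric to $E_0\otimes\C_B$ modulo $\T(S^k\sm\{p\})$. By (W2), their difference comes from the Witt group of the contractible space $S^k\sm\{p\}$. Hence their $l$-classes differ only in degree $0$.
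\end{proof}

\begin{rem}\label{compare}
If $F$ is simplicially constructible and $f\colon X\to S^k$ is simplicial, the lemma applied to $f_*F$ is Thom's formula \eqref{Thom} with coefficients in $F$. That formula, on $X$ and on the products $X\times S^N$, is the definition of the classes of Thom--Milnor, Goresky--MacPherson--Siegel and Cappell--Shaneson. So $l$ agrees with all of these, and with the dual of Hirzebruch's class on smooth manifolds.

For a closed oriented topological manifold $M$, the class $l(M)$ is dual to the topological $L$-class. Indeed, both classes define multiplicative bordism invariants of oriented topological manifolds mapping to $M$, and a nonzero multiple of the projection $M\times\C P^4\to M$ is bordant to a map from a smooth manifold \cite{KS}.
\end{rem}

\section{Cycle decomposition}\label{S3}

\subsection*{Equivariant classes}
Every action of a finite group $G$ on a space $Y$ considered below is an equivariant retract of a simplicial action on a finite complex. This holds for $S_n$ acting on $X^n$ and is preserved by products. It ensures that $Y/G$ is a compact ENR and that $H_*(Y)^G\cong H_*(Y/G)$.

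A \emph{symmetry} $g$ of a self-dual complex $F$ on $Y$ is a homeomorphism of $Y$ together with a lift to the complex $F$, which has finite order and multiplies the form by a sign $\epsilon(g)$. Suppose that $\epsilon(g)=1$, and let $\pi\colon Y\to Y/\langle g\rangle$ be the projection. Then $\pi_*F$ is the orthogonal sum of the eigencomplexes $(\pi_*F)_\zeta$ of $g$, and these are self-dual. We define $l(g,F)\in H_*(Y)$ to be the $g$-invariant class with
\[
\pi_*\,l(g,F)=\sum_\zeta\zeta\; l\bigl((\pi_*F)_\zeta\bigr).
\]
On a point this is the $g$-signature. By Lemma~\ref{fibre}, it is computed in the simplicial case by the $g$-signatures of the fibres of invariant maps to spheres, which is how the classes of \cite{Zagier} and \cite{Banagl} are defined. It is additive and commutes with equivariant direct images.

\begin{lemma}\label{equiv}
Let $g$ and $g'$ be symmetries of $F$ and $F'$ with $\epsilon(g)=\epsilon(g')=1$.
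\begin{enumerate}
\item[(a)] For any symmetry $h$ of $F$ we have $h_*l(g,F)=\epsilon(h)\,l(hgh^{-1},F)$.
\item[(b)] $l(g\times g',F\boxtimes F')=l(g,F)\times l(g',F')$.
\item[(c)] If $F=\bigoplus_{a\in\Z/m}F_a$ is an orthogonal sum with $m>1$ and $gF_a=F_{a+1}$, then $l(g,F)=0$.
\item[(d)] If $A\subset B\subset F$ are as in Lemma~\ref{reduction}\textup{(b)} and are $g$-stable, then $l(g,F)=l(g,B/A)$.
\item[(e)] If a finite group $G$ acts by symmetries preserving the form and $q\colon Y\to Y/G$ is the projection, then
\[
l\bigl((q_*F)^G\bigr)=\frac1{|G|}\sum_{g\in G}q_*\,l(g,F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is naturality together with $l(-F)=-l(F)$.

(b) By (a), both sides are invariant under $g\times1$ and $1\times g'$. So we may compare them on $Y/\langle g\rangle\times Y'/\langle g'\rangle$. There the claim follows by decomposing both factors into eigencomplexes and using the multiplicativity of $l$.

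(c) Let $\zeta=e^{2\pi i/m}$ and let $h$ act on $F_a$ by $\zeta^a$. This is an isometry covering the identity, and $hgh^{-1}=\zeta g$. By (a), $l(g,F)=l(\zeta g,F)=\zeta\,l(g,F)$.

(d) The functor $\pi_*$ is exact. Represent the trace $\pi_*\omega_Y\to\omega_{Y/\langle g\rangle}$ by a real chain map, and average the resulting strict form on $\pi_*F$ over the powers of $g$. Since $A$ and $B$ are $g$-stable, $\pi_*A$ and $\pi_*B$ remain orthogonal. Now apply Lemma~\ref{reduction}(b) to each eigencomplex.

(e) By Schur's lemma, $q_*F$ is an orthogonal sum $\bigoplus_VE_V\otimes V$ over the irreducible unitary representations of $G$, with each $E_V$ self-dual. Then $q_*l(g,F)=\sum_V\operatorname{tr}(g|V)\,l(E_V)$, and averaging picks out the trivial representation.
\end{proof}

\subsection*{The contribution of one cycle}
Part (b) reduces Theorem~\ref{B} to single cycles, except when $d$ is odd and a cycle has even length, since such a cycle reverses the form. To include this case we keep the remaining cycles as a fixed factor.

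Fix $d$ and $r$, and a self-dual complex $E$ on a space $Y$ with a symmetry $g$ such that $\epsilon(g)=(-1)^{d(r-1)}$. When $d(r-1)$ is even we always take $Y=\pt$, $E=\C$ and $g=1$. For $F$ self-dual of dimension $d$ on any compact ENR $X$, put
\[
\Lambda_r(F)=l\bigl(\sigma_r\times g,\;F^{\boxtimes r}\boxtimes E\bigr)\ \in\ H_*(X^r\times Y).
\]
By the K\"unneth formula, $\Lambda_r$ commutes with direct images along maps $X\to X'$.

\begin{proposition}\label{additive}
\textup{(a)} $\Lambda_r(F_1\oplus F_2)=\Lambda_r(F_1)+\Lambda_r(F_2)$.

\textup{(b)} If $F$ has a Lagrangian $L$, then $\Lambda_r(F)=0$ for odd $r$, and $\Lambda_r(F)=\Lambda_r(\Hyp(L))$ for even $r$.
\end{proposition}

\begin{proof}
(a) The complex $(F_1\oplus F_2)^{\boxtimes r}$ is the orthogonal sum of the products $F_{w_1}\boxtimes\dots\boxtimes F_{w_r}$ over all words $w\in\{1,2\}^r$. The cycle fixes only the two constant words. The other orbits contribute nothing, by Lemma~\ref{equiv}(c).

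(b) Let $\Fil^p\subset F^{\boxtimes r}$ be the sum of the products having at least $p$ factors equal to $L$ and the others equal to $F$. This is a decreasing filtration by $\sigma_r$-stable subcomplexes. As we work over a field, $\gr^p$ is the direct sum of the products with $p$ factors $L$ and $r-p$ factors $F/L$. In particular every $\Fil^p$ is admissible.

If $p+p'>r$, a product in $\Fil^p$ and one in $\Fil^{p'}$ have a factor $L$ in a common position. So $\Fil^p$ and $\Fil^{p'}$ are orthogonal for the product of the strict forms. The induced pairing of $\gr^p$ with $\gr^{r-p}$ is perfect, being a sum of products of the perfect pairings between $L$ and $F/L$. Hence Lemma~\ref{equiv}(d) applies to
\[
A=\Fil^{\lfloor r/2\rfloor+1}\boxtimes E\ \subset\ B=\Fil^{\lceil r/2\rceil}\boxtimes E .
\]
For odd $r$ we have $B/A=0$. For even $r$ we have $B/A=\gr^{r/2}\boxtimes E$. The quasi-isomorphism $F/L\to DL[-d]$ identifies this complex, with its form and its symmetry, with the corresponding complex for $\Hyp(L)$.
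\end{proof}

\section{Computation for a cycle}\label{S4}

\subsection*{Cycles of even length}

\begin{proposition}\label{even}
Let $r$ be even. Then $\Lambda_r(F)=\delta_{r*}\mathbf e(F)$ if $d$ is even, and $\Lambda_r(F)=0$ if $d$ is odd.
\end{proposition}

\begin{proof}
For an admissible complex $L$ put $\kappa(L)=\Lambda_r(\Hyp(L))$. Let $0\to L'\to L\to L''\to0$ be an exact sequence of admissible complexes. Then $L'\oplus DL''[-d]$ is a Lagrangian in $\Hyp(L)$, and $\Hyp(DL''[-d])\cong\Hyp(L'')$. Proposition~\ref{additive} gives $\kappa(L)=\kappa(L')+\kappa(L'')$. So $\kappa$ is a homomorphism on $K_0(\T(X))$.

Since $r$ is even, $(-F)^{\boxtimes r}=F^{\boxtimes r}$, and hence $\Lambda_r(-F)=\Lambda_r(F)$. The diagonal is a Lagrangian in $F\oplus-F$, so
\[
2\Lambda_r(F)=\Lambda_r(F\oplus-F)=\kappa(F).
\]
By Proposition~\ref{K0}, $\Lambda_r(F)$ is therefore a linear function of $\mathbf e(F)$.

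If $d$ is odd, $\mathbf e(F)=0$ by duality. If $d=2s$, we determine the linear function by taking for $F$ the complex $\PP_s$ supported at a point $x$. Then $\PP_s^{\otimes r}$ has signature $1$, and $\sigma_r$ acts on it by $(-1)^{s(r-1)}=(-1)^s$. Thus $\Lambda_r(F)=(-1)^s\delta_{r*}[x]=\delta_{r*}\mathbf e(F)$.
\end{proof}

\subsection*{Cycles of odd length}
Let $r=2m+1$. By Proposition~\ref{additive} and Lemma~\ref{reduction}(a), $\Lambda_r$ defines a linear map on $W_d(X)$. The cycle $\sigma_r$ acts trivially on $\PP_s^{\otimes r}$, so $\Lambda_r(F\otimes\PP_s)=\Lambda_r(F)$ by Lemma~\ref{equiv}(b). Theorem~\ref{witt} now yields a linear map
\[
\theta\colon H_*(X;\Q)\longrightarrow H_*(X^r),
\]
natural in $X$ and independent of $d$, such that $\Lambda_r(F)=\theta(l(F))$. We first compute it on tori. The sign is found from a Vandermonde determinant, as in Schur's evaluation of the quadratic Gauss sum.

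\begin{lemma}\label{torus}
For the torus $T^k=\R^k/\Z^k$ we have $\theta[T^k]=\delta_{r*}\psi_r[T^k]$.
\end{lemma}

\begin{proof}
Tori are framed, so $\theta[T^k]=\Lambda_r(\C_{T^k})$. The case $k=0$ is clear.

Let $k=1$. The doubling map multiplies $[T^1]$ by $2$ and acts on $H_j(T^r)$ by $2^j$. By naturality, $\theta[T^1]$ lies in $H_1(T^r)$. It is $\sigma_r$-invariant, so it equals $c\,\delta_{r*}[T^1]$ for some $c\in\C$.

The sum map $T^r\to T^1$ is invariant and sends $\delta_{r*}[T^1]$ to $r[T^1]$. Let $K$ be its kernel, a torus of dimension $2m$, oriented as a fibre. Near $K$, the sum map is equivariantly trivialized by $(y,t)\mapsto y+(t/r,\dots,t/r)$. Lemma~\ref{fibre}, applied to each eigencomplex of the direct image of $\C_{T^r}$, gives
\[
rc=\Sign(\sigma_r,K).
\]

Put $\zeta=e^{2\pi i/r}$ and $dz_a=\sum_{j=1}^r\zeta^{-a(j-1)}dx_j$ for $|a|\le m$, so that $dz_{-a}=\overline{dz_a}$. The cycle acts on cohomology by $(\sigma_r^{-1})^*$, which sends $dx_j$ to $dx_{j+1}$ and $dz_a$ to $\zeta^adz_a$. The algebra $H^*(K)$ is the tensor product of the exterior algebras on $dz_a,dz_{-a}$ for $1\le a\le m$. If the $a$-th factor is oriented by $i\,dz_a\wedge dz_{-a}$, its equivariant signature is $\zeta^a-\zeta^{-a}$. The product of these numbers is
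\[
\prod_{a=1}^m2i\sin(2\pi a/r)=i^m\sqrt r,
\]
because the sines are positive and $\prod_{a=1}^{r-1}|1-\zeta^{2a}|=r$. To compare this orientation with that of $K$, we compute
\begin{align*}
dz_0\wedge\bigwedge_{a=1}^m(i\,dz_a\wedge dz_{-a})&=(-i)^m\,dz_m\wedge dz_{m-1}\wedge\dots\wedge dz_{-m}\\
&=(-i)^m\prod_{-m\le a<b\le m}(\zeta^b-\zeta^a)\;dx_1\wedge\dots\wedge dx_r .
\end{align*}
The last product has $rm$ factors $e^{\pi i(a+b)/r}\cdot2i\sin(\pi(b-a)/r)$. The sines are positive and the exponentials multiply to $1$. So the two orientations differ by $(-i)^mi^{rm}=(-1)^m$. Hence $\Sign(\sigma_r,K)=(-i)^m\sqrt r$ and $c=(-i)^mr^{-1/2}$.

For general $k$, the reordering of coordinates $(T^k)^r\cong(T^r)^k$ changes the orientation by $(-1)^{\binom k2\binom r2}=(-i)^{mk(k-1)}$, and it takes $\delta_r$ to a product of $k$ diagonals. Lemma~\ref{equiv}(b) gives
\[
\theta[T^k]=(-i)^{mk(k-1)}c^k\,\delta_{r*}[T^k]=(-i)^{mk^2}r^{-k/2}\,\delta_{r*}[T^k],
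\]
in agreement with \eqref{psi}.
\end{proof}

\begin{proposition}\label{odd}
Let $r$ be odd. Then $\Lambda_r(F)=\delta_{r*}\psi_r(l(F))$ in every dimension $d$.
\end{proposition}

\begin{proof}
We must show that the natural map $\theta'=\theta-\delta_{r*}\psi_r$ vanishes on each $x\in H_k(X;\Q)$. We may assume that $X$ is connected. Choose integral classes forming a basis of $H^{>0}(X;\Q)$. They define a map $f$ from $X$ to a finite product $Z$ of Eilenberg--MacLane spaces $K(\Z,k_j)$, and $f$ is injective on rational homology.

The Pontryagin algebra $H_*(Z;\Q)$ is generated by spherical classes, and a product of spheres of positive dimension receives a map of degree one from a torus. So $f_*x$ is a rational combination of images of $[T^k]$. Realize $Z$ as a simplicial complex. This relation then holds in a finite subcomplex $Z'$ containing $f(X)$. By Lemma~\ref{torus} and naturality, $(f^{\times r})_*\theta'(x)=\theta'(f_*x)=0$ in $H_*(Z'^{\,r})$. The map $(f^{\times r})_*$ is injective by the K\"unneth theorem, so $\theta'(x)=0$.
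\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $d$ is even or all $r_j$ are odd, each cycle preserves the form on its own factor. The formula then follows from Lemma~\ref{equiv}(b) and Propositions~\ref{even} and~\ref{odd}.

Otherwise $d$ is odd and some $r_j$ is even. The right-hand side vanishes because $e(F)=0$. For the left-hand side we may assume that $j=1$, by Lemma~\ref{equiv}(a). It then vanishes by Proposition~\ref{even}, applied with $E=F^{\boxtimes(n-r_1)}$ and $g=\sigma_{r_2}\times\dots\times\sigma_{r_k}$.
\end{proof}

\section{The generating series in even dimension}\label{S5}

\begin{proof}[Proof of Theorem~\ref{A}]
We sum over cycle types as in \cite[\S3]{SZ}. Put $p_r=j_{r*}q_{r*}\lambda_r$. Thus $p_r=\Delta_{r*}\psi_r(l(F))$ for odd $r$, and $p_r=e(F)\cdot1$ for even $r$. These classes have even degree and hence commute. If $\sigma\in S_n$ has $m_r$ cycles of length $r$, then Theorem~\ref{B} and Lemma~\ref{equiv}(a) give
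\[
j_{n*}q_{n*}\,l(\sigma,F^{\boxtimes n})=\prod_rp_r^{m_r}.
\]
There are $n!/\prod_r r^{m_r}m_r!$ such permutations. By Lemma~\ref{equiv}(e),
\[
\sum_{n\ge0}j_{n*}\,l(F(n))\,t^n=\prod_{r\ge1}\ \sum_{m\ge0}\frac1{m!}\Bigl(\frac{p_rt^r}{r}\Bigr)^m=\exp\Bigl(\sum_{r\ge1}\frac{p_rt^r}{r}\Bigr).
\]
The terms of the last sum with even $r$ add up to $-\frac12e(F)\log(1-t^2)$.
\end{proof}

\begin{rem}
For even $d$, the complex $F(\nu)$ is self-dual for every partition $\nu$ if $V_\nu$ is given an invariant inner product. The same computation shows that $j_{n*}l(F(\nu))$ is the Schur function $s_\nu$ with its power sums replaced by the classes $p_r$.
\end{rem}

\begin{rem}
Let $F$ be the intersection complex of an oriented Witt space of even dimension $d>0$. Its support condition, $\dim\supp\mathcal H^j(F)\le d-2j-2$ for $j>0$, is preserved by external products, finite direct images and summands. Hence $F(n)$ satisfies it with $nd$ in place of $d$. Being self-dual, and constant away from codimension two, $F(n)$ satisfies the axioms of \cite{GM} for the intersection complex of $X(n)$. In this way Theorem~\ref{A} contains the formula of \cite{Al} for $l(X(n))$.
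\end{rem}

\section{Closed formula in odd dimension}\label{S6}

\subsection*{The form on $V_\nu$}
Let $\nu$ be a self-conjugate partition of $n\ge2$ with diagonal hook lengths $h_1>\dots>h_k$. These are odd, and $\nu\mapsto(h_1,\dots,h_k)$ is a bijection onto the partitions of $n$ into distinct odd parts. The restriction of $V_\nu$ to $A_n$ is a sum $V^+\oplus V^-$ of two non-isomorphic irreducible representations, which the odd permutations exchange.

By a theorem of Frobenius \cite[Theorem~2.5.13]{JK}, the difference $\chi^+-\chi^-$ of their characters vanishes except on permutations of cycle type $(h_1,\dots,h_k)$, where its square is $(-1)^{(n-k)/2}h_1\cdots h_k$. We label the two summands so that
\begin{equation}\label{Frob}
(\chi^+-\chi^-)(\sigma_{h_1}\times\dots\times\sigma_{h_k})=\prod_{j=1}^k i^{(h_j-1)/2}\sqrt{h_j}\,.
\end{equation}
Choose an $S_n$-invariant inner product on $V_\nu$ and change its sign on $V^-$. A permutation multiplies the resulting form by its sign, and the equivariant signature of $\sigma\in A_n$ is $(\chi^+-\chi^-)(\sigma)$. For $n\le1$ we take $V^+=\C$ and $V^-=0$.

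If $d$ is odd, $S_n$ therefore preserves the form on $F^{\boxtimes n}\otimes V_\nu$, and $F(\nu)$ is self-dual.

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{equiv}(e),
\[
l(F(\nu))=\frac1{n!}\sum_{\sigma\in S_n}q_{n*}\,l(\sigma,F^{\boxtimes n}\otimes V_\nu),
\]
and by Lemma~\ref{equiv}(a) the summand depends only on the conjugacy class of $\sigma$ in $S_n$.

If $\sigma$ is an odd permutation, the symmetry $1\otimes\sigma$ covers the identity of $X^n$, commutes with $\sigma\otimes\sigma$ and reverses the form. The summand is then zero, again by Lemma~\ref{equiv}(a). If $\sigma$ is even, the summand is $(\chi^+-\chi^-)(\sigma)\,q_{n*}l(\sigma,F^{\boxtimes n})$ by Lemma~\ref{equiv}(b). So only the cycle type $(h_1,\dots,h_k)$ contributes, and it has $n!/(h_1\cdots h_k)$ elements. Theorem~\ref{B} and \eqref{Frob} give
\[
j_{n*}\,l(F(\nu))=\prod_{j=1}^k\Bigl(i^{(h_j-1)/2}\,h_j^{-1/2}\,\Delta_{h_j*}\psi_{h_j}\bigl(l(F)\bigr)\Bigr),
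\]
with the factors in the order $j=1,\dots,k$. By \eqref{psi}, the operator $i^{(h-1)/2}h^{-1/2}\psi_h$ acts on $H_{2a-1}(X)$ by $h^{-a}$. Hence the $j$-th factor is $\xi_{h_j}$. The generating series follows by summing over the partitions into distinct odd parts.
\end{proof}

\subsection*{Alternating products}
For an odd-dimensional manifold, the largest group of permutations preserving the orientation of $M^n$ is $A_n$. Although it does not act freely for $n\ge3$, the contributions of its fixed sets cancel.

\begin{cor}
Let $M$ be a connected compact oriented ENR rational homology manifold of odd dimension, let $n\ge2$, and let $q\colon M^n\to M^n/A_n$ be the projection. Then
\[
l(M^n/A_n)=\frac2{n!}\;q_*\bigl(l(M)\times\dots\times l(M)\bigr).
\]
\end{cor}

\begin{proof}
By Lemma~\ref{equiv}(e), it suffices to show that $z=\sum_{1\ne\sigma\in A_n}l(\sigma,\C_{M^n})$ is zero. By Lemma~\ref{equiv}(a), $S_n$ acts on $z$ by the sign character, so $z$ equals its antisymmetrization. By Theorem~\ref{B}, each class $l(\sigma,\C_{M^n})$ comes from the fixed set of $\sigma$. For $\sigma\neq1$, this set is fixed pointwise by the transposition of two indices in one cycle of $\sigma$. Hence antisymmetrization kills every term of $z$.
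\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
M. Aligholi, \emph{$S_n$-equivariant $L$-classes of Cartesian powers of Witt spaces and the Hodge index conjecture for symmetric products}, arXiv:2611.02577 (2026).

\bibitem{Atiyah}
M. F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford (2) {\bf 17} (1966), 165--193.

\bibitem{Balmer}
P. Balmer, \emph{Triangular Witt groups. Part I: The 12-term localization exact sequence}, $K$-Theory {\bf 19} (2000), 311--363; \emph{Witt groups}, Handbook of $K$-theory, Springer (2005), 539--576.

\bibitem{Banagl}
M. Banagl, \emph{Equivariant $L$-classes of Atiyah--Singer--Zagier type for singular spaces}, arXiv:2604.14913 (2026).

\bibitem{BGT}
A. J. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. {\bf 17} (2013), 733--838.

\bibitem{CMSSY}
S. E. Cappell, L. Maxim, J. Sch\"urmann, J. L. Shaneson and S. Yokura, \emph{Characteristic classes of symmetric products of complex quasi-projective varieties}, J. Reine Angew. Math. {\bf 728} (2017), 35--63.

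\bibitem{CS}
S. E. Cappell and J. L. Shaneson, \emph{Stratifiable maps and topological invariants}, J. Amer. Math. Soc. {\bf 4} (1991), 521--551.

\bibitem{CSW}
S. E. Cappell, J. L. Shaneson and S. Weinberger, \emph{Classes topologiques caract\'eristiques pour les actions de groupes sur les espaces singuliers}, C. R. Acad. Sci. Paris S\'er. I {\bf 313} (1991), 293--295.

\bibitem{GM}
M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology {\bf 19} (1980), 135--162; \emph{Intersection homology II}, Invent. Math. {\bf 72} (1983), 77--129.

\bibitem{HS}
J. Hornbostel and M. Schlichting, \emph{Localization in Hermitian $K$-theory of rings}, J. London Math. Soc. (2) {\bf 70} (2004), 77--124.

\bibitem{JK}
G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley (1981).

\bibitem{KS}
R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies {\bf 88}, Princeton Univ. Press (1977).

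\bibitem{RW}
A. Ranicki and M. Weiss, \emph{On the construction and topological invariance of the Pontryagin classes}, Geom. Dedicata {\bf 148} (2010), 309--343.

\bibitem{Schlichting}
M. Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. {\bf 253} (2006), 97--134.

\bibitem{SZ}
J. Semikina and D. Zagier, \emph{$L$-classes of symmetric products: a homological formula}, arXiv:2609.32793 (2026).

\bibitem{Siegel}
P. H. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd primes}, Amer. J. Math. {\bf 105} (1983), 1067--1105.

\bibitem{Woolf}
J. Woolf, \emph{Witt groups of sheaves on topological spaces}, Comment. Math. Helv. {\bf 83} (2008), 289--326.

\bibitem{Zagier}
D. Zagier, \emph{Equivariant Pontrjagin classes and applications to orbit spaces}, Lecture Notes in Math. {\bf 290}, Springer (1972).

\end{thebibliography}
\end{document}
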